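\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Constant calibrations for the Lawson-Osserman cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
In 1977 Lawson and Osserman found three minimal graphical cones, in $\R^7$, $\R^{13}$ and $\R^{25}$. Harvey and Lawson calibrated the first by the coassociative form. Xu, Yang and Zhang proved by Lawlor's criterion that the other two minimize area. We show that these two are also calibrated by forms with constant coefficients. The forms are explicit, and the planes they calibrate are exactly the tangent planes of the cones.

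\tableofcontents

\section{Introduction}

The cone over a closed oriented submanifold $\Sigma$ of a unit sphere is \emph{area-minimizing} if its part in the unit ball has the smallest mass among integral currents bounded by $\Sigma$. It is \emph{calibrated} by a closed form $\phi$ if $\phi\le1$ on all unit simple multivectors (that is, $\phi$ has comass at most one) and $\phi=1$ on the oriented tangent planes of the cone. Calibrated cones are area-minimizing \cite{HL82}. Since tangent planes are constant along rays, a cone has a calibration that is continuous at the vertex exactly when it has one with constant coefficients.

Complex, special Lagrangian and coassociative cones have such calibrations. Many other cones are known to minimize area through Lawlor's curvature criterion \cite{L91}. Zhang \cite{Z25} showed that cones obtained in that way carry calibrations which are singular only at the vertex. The singularity cannot be removed in general: no cone over a minimal product, the Simons cone for instance, has a continuous calibration \cite{Z25,Z26}. So having a constant calibration is a strictly stronger property than minimizing area.

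Let $m=2,4$ or $8$, $V=\R^{2m}$ and $W=\R^{m+1}$. Let
\[
\eta:V\to W,\qquad \eta(p_1,p_2)=(|p_1|^2-|p_2|^2,\;2\bar p_1p_2)
\]
be the complex, quaternionic or octonionic Hopf map. Lawson and Osserman \cite{LO77} discovered that the graph of
\begin{equation}\label{cone}
F(x)=\frac{\eta(x)}{2r_*|x|},\qquad r_*=\sqrt{\frac{m-1}{2m+1}},
\end{equation}
is a minimal cone. Following \cite{XYZ18}, we call these cones $C_2\subset\R^7$, $C_3\subset\R^{13}$ and $C_4\subset\R^{25}$. Harvey and Lawson \cite{HL82} showed that $C_2$ is coassociative. Xu, Yang and Zhang extended the construction to cones of type $(n,p,k)$ in \cite{XYZ16}. In \cite{XYZ18} they used Lawlor's criterion to prove that all those with $k=2$, among them $C_3$ and $C_4$, are area-minimizing. They noted that no counterpart of the coassociative structure was understood for $C_3$ and $C_4$, and to our knowledge none has been found since. The recent calibrations of Tsai and Wang \cite{TW26} for minimal graphs are not parallel in general and require small $2$-dilation.

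We supply this counterpart. Let $m=4$ or $8$. Write the components of $\eta$ as $\la P_ax,x\ra$, $0\le a\le m$, with $P_a$ symmetric, and let $g$ be a standard Gaussian vector in $V$. Define constant $(m+1)$-forms $\psi_j$ on $V\oplus W=\{(x,y)\}$ by
\begin{equation}\label{psij}
\E\bigwedge_{a=0}^m\big(dy_a+t\la P_ag,dx\ra\big)=\sum_j t^j\psi_j .
\end{equation}
The cones are oriented as graphs over $V$.

\begin{main}
The cones $C_3$ and $C_4$ are calibrated by forms with constant coefficients. More precisely, normalize the $8$-form $*(5\psi_4+18\psi_2)$ on $\R^{13}$ and the $16$-form $*(7\psi_8+1870\psi_6)$ on $\R^{25}$ to have comass one. Then the planes they calibrate are exactly the oriented tangent planes of $C_3$ and of $C_4$, respectively.
\end{main}

The proof is independent of \cite{L91,XYZ18}. Constant forms are invariant under translations, so we obtain at once a statement that a retraction onto a single cone does not give.

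\begin{cor}
For $i=3,4$, every finite sum of translates of $C_i$ and of its oriented tangent planes minimizes mass in every ball, even among real normal currents.
\end{cor}

The key step is the computation of the comass. An $(m+1)$-plane in $V\oplus W$ is described by its Jordan angles and an orthonormal frame in $V$. We show that one and the same frame is optimal for all values of the angles. This plays the role of the torus lemma of \cite{DHM88}, although our forms are not torus forms. It rests on pointwise bounds for two forms on $V$, and on a choice of basis of $W$ by the intermediate value theorem that makes those bounds add up sharply.

The theorem does not extend to all Lawson-Osserman cones. For each $(n,p)$, only finitely many degrees $k$ allow a constant calibration (Proposition \ref{high}). We do not settle the question for the remaining cones of type $(n,p,2)$.

In \S2 we fix notation and evaluate some Gaussian averages. In \S3 we prove the two pointwise bounds and sum them. In \S4 we reduce the comass to a polynomial in one variable, prove the main theorem, and treat high degrees.

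\section{Clifford systems, Gaussian averages and oriented planes}

For $y\in W$, let $P_y$ be the symmetric operator with $\la P_yx,x\ra=\la\eta(x),y\ra$. Explicitly,
\[
P_{(t,w)}(p_1,p_2)=(tp_1+p_2\bar w,\;p_1w-tp_2),
\]
so $P_y^2=|y|^2$. From now on $e_0,\dots,e_m$ is an \emph{arbitrary} orthonormal basis of $W$, and $P_a=P_{e_a}$. The $P_a$ are anticommuting involutions, a Clifford system in the sense of \cite{FKM81}. Formula \eqref{psij} gives the same forms in every positively oriented basis.

Let $V_\pm$ be the $\pm1$-eigenspaces of $P_0$. We have $|\eta(x)|=|x|^2$, and a unit vector $x$ lies in $V_+$ if and only if $\eta(x)=e_0$. For a unit vector $x\in V_\pm$, the vectors $P_1x,\dots,P_mx$ form an orthonormal basis of $V_\mp$. We orient $V_\mp$ by these bases.

Write $g=g_++g_-$ with $g_\pm\in V_\pm$, and put $\kappa=\E|g_+|^m$ and $\kappa'=\frac2m\E|g_+|^{m-2}$. Together with one more constant $\gamma$, the values are
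\[
(\kappa,\kappa',\gamma)=(24,\,2,\,1)\ \text{ for } m=4,\qquad
(\kappa,\kappa',\gamma)=(13440,\,240,\,\tfrac35)\ \text{ for } m=8 .
\]
For $y_a\in W$ and $v_b\in V$ set
\[
N(y_1,\dots,y_j;v_1,\dots,v_j)=\E\det\big(\la P_{y_a}g,v_b\ra\big).
\]
This is a bilinear pairing of $\Lambda^jW$ with $\Lambda^jV$. Given orthonormal vectors $v_0,\dots,v_m\in V$, define
\[
\vartheta_a=\frac1\kappa N\big((e_b)_{b\ne a};(v_b)_{b\neq a}\big),\qquad
p_J=\frac1{\kappa'}N\big((e_b)_{b\notin J};(v_b)_{b\notin J}\big).
\]
Here and below, $J$ is a three-element subset of $\{0,\dots,m\}$. When $m=4$ and $\{c,d\}$ is the complement of $J$, we simply have
\begin{equation}\label{p4}
p_J=\la P_cv_c,P_dv_d\ra .
\end{equation}

Consider the random map $A:V\to\R^m=e_0^\perp$ given by $Av=\sum_{c\ge1}\la P_cg,v\ra e_c$. Then
\[
\E(Au\wedge Av)=2\tau(u,v),\qquad \tau(u,v):=\sum_{1\le c<d}\la P_cu,P_dv\ra\,e_c\wedge e_d .
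\]
On $V_\mp$ the map $A$ depends only on $g_\pm$, and it is an orientation-preserving similarity of ratio $|g_\pm|$. Let $u_1,\dots,u_m$ be an orthonormal basis of $V_\mp$ with orientation $\varepsilon=\pm1$. Then $Au_3\wedge\dots\wedge Au_m=\varepsilon|g_\pm|^{m-4}*(Au_1\wedge Au_2)$. The length and the direction of $g_\pm$ are independent, so
\begin{equation}\label{top}
\E(Au_1\wedge\dots\wedge Au_m)=\varepsilon\kappa\,{*1},\qquad
\E(Au_3\wedge\dots\wedge Au_m)=\varepsilon\kappa'\,{*\tau(u_1,u_2)} .
\end{equation}

\begin{lem}\label{model}
\emph{(1)} If $v_1,\dots,v_m$ is a basis of $V_-$ with orientation $\varepsilon$, then $\vartheta_0=\varepsilon$ and $p_{\{0,a,b\}}=\varepsilon\la P_av_a,P_bv_b\ra$.

\emph{(2)} Let $x\in V_+$ be a unit vector and $v_a=P_ax$ for $0\le a\le m$. Then $\vartheta_0=1$, and $\vartheta_a=2/m$ for $a\ge1$. Moreover $p_J=1$ for $J\ni0$, and the mean of $p_J$ over all $J\not\ni0$ is $\gamma$.
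\end{lem}

\begin{proof}
Part (1) follows from \eqref{top}. In (2) it gives the values of $\vartheta_0$ and of $p_J$ for $J\ni 0$.

Let $M_{ab}=\la P_ag,P_bx\ra$, and let $M_I$ denote principal submatrices. The diagonal entries equal $\la g,x\ra$, which is independent of the off-diagonal entries. The entries $M_{b0}=-M_{0b}$, $b\geq1$, are the coordinates of $g_-$ in an orthonormal basis. All other entries depend only on $g_+$. Expand along row and column $0$, and integrate by parts in $\la g,x\ra$. For $I\subset\{1,\dots,m\}$ this gives
\begin{equation}\label{parts}
\E\det M_{I\cup\{0\}}=\E\big(\la g,x\ra\det M_I\big)+\sum_{b\in I}\E\det M_{I\setminus\{b\}}
=2\sum_{b\in I}\E\det M_{I\setminus\{b\}} .
\end{equation}
Hence $\vartheta_a=2(m-1)\kappa'/\kappa=2/m$.

For $m=4$ the last claim follows from \eqref{p4}. For $m=8$, the sum of $\E\det M_I$ over the four-element sets $I\subset\{1,\dots,8\}$ is the coefficient of $t^4$ in
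\[
\E\det(1+tM_{\{1,\dots,8\}})=\E|x+tg_+|^8 .
\]
This coefficient is $\frac18\Delta^2|x|^8=\frac18\cdot112\cdot72=1008$. By \eqref{parts}, $\sum_{J\not\ni0}p_J=8\cdot1008/240=\frac35\cdot56$.
\end{proof}

We shall use the normal form given by Jordan angles. Let $\dim Y=j\le\dim Y'$. Every unit simple $j$-vector in the orthogonal sum $Y\oplus Y'$ can be written as
\begin{equation}\label{jordan}
\bigwedge_a(c_au_a+s_au_a'),\qquad c_a,s_a\ge0,\quad c_a^2+s_a^2=1,
\end{equation}
with orthonormal $u_a\in Y$ and orthonormal $u'_a\in Y'$.

Given such numbers $c_a,s_a$ for $1\le a\le m$, let $\bar c$ and $\bar s$ be their quadratic means, so that $\bar c^2+\bar s^2=1$. The Cauchy-Schwarz and Maclaurin inequalities give, as in \cite[\S4]{TW26},
\begin{equation}\label{mac}
E_j:=\sum_{I\subset\{1,\dots,m\},\,|I|=j}\ \prod_{a\in I}s_a\prod_{a\notin I}c_a\ \le\ \binom mj\bar c^{\,m-j}\bar s^{\,j}.
\end{equation}
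For $j=m$, equality holds only when $s_1=\dots=s_m$.

\section{On the components of the calibrating forms}

The aim of this section is Proposition \ref{sums}, which says that the frame in Lemma \ref{model}(2) is extremal.

\subsection{The form of degree $m$}
For a unit simple $m$-vector $\xi$ in $V$, put $\Theta(\xi)=N(e_1,\dots,e_m;\xi)/\kappa$. Let $D_\pm(\xi)$ be the determinant of the orthogonal projection of $\xi$ to the oriented space $V_\pm$.

\begin{lem}\label{theta}
\emph{(1)} $|\Theta(\xi)|\le1$, with equality only if $\xi$ spans $V_+$ or $V_-$.

\emph{(2)} If $D_+(\xi)=D_-(\xi)$, then $|\Theta(\xi)|\le 2/m$.
\end{lem}

\begin{proof}
Write $\xi$ as in \eqref{jordan}, with bases $(u_a)$ of $V_-$ and $(u_a')$ of $V_+$ of orientations $\varepsilon$ and $\varepsilon'$. Then $D_-=\varepsilon E_0$ and $D_+=\varepsilon'E_m$. We expand $\E\bigwedge_a(c_aAu_a+s_aAu_a')$, using the independence of $g_+$ and $g_-$. Terms with an odd number of factors $Au_a'$ vanish.

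The terms with $m/2$ such factors vanish too, because $\E\Lambda^{m/2}A$ maps one of the spaces $\Lambda^{m/2}V_\pm$ to self-dual and the other to anti-self-dual multivectors. For $m=4$ this follows from $P_1P_2P_3P_4=\pm P_0$. For $m=8$ it follows from $\mathrm{Spin}(8)$-equivariance, Schur's lemma and the triality decompositions
\[
\Lambda^4V_\mp=S^2_0\R^8\oplus S^2_0V_\pm,\qquad \Lambda^4\R^8=S^2_0V_+\oplus S^2_0V_-,
\]
the last being the splitting into eigenspaces of $*$.

For $m=4$ we are left with $\Theta=D_-+D_+$. Hence $|\Theta|\le\bar c^4+\bar s^4$, which gives (1). In case (2), $|\Theta|=2\sqrt{E_0E_4}\le2\bar c^2\bar s^2\le\frac12$.

Now let $m=8$, and put $G_{ab}=\frac12\la\tau(u_a,u_b),\tau(u_a',u_b')\ra$. By \eqref{top},
\begin{equation}\label{thetaexp}
\Theta(\xi)=\varepsilon E_0+\varepsilon'E_8+\frac1{14}\sum_{a<b}G_{ab}
\Big(\varepsilon s_as_b\prod_{d\ne a,b}c_d+\varepsilon'c_ac_b\prod_{d\ne a,b}s_d\Big).
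\end{equation}
We claim that $G_{ab}=\la w_a,w_b\ra$ for the unit vectors $w_a=\sum_{c\geq1}\la P_cu_a,u_a'\ra e_c$.

The $8$ maps $P_c$ and the $56$ maps $P_bP_cP_d$, with increasing indices in $\{1,\dots,8\}$, form an orthogonal basis of $\mathrm{Hom}(V_-,V_+)$. Each has squared norm $8$. The operator $K\mapsto\sum_{c<d}(P_cP_d)^{-1}KP_cP_d$ has eigenvalue $21-7=14$ on the first group and $13-15=-2$ on the second. Therefore
\[
\sum_{c<d}\la KP_cP_d,P_cP_dK\ra=2\sum_c\la K,P_c\ra^2-2|K|^2 .
\]
For $K=\la\cdot,u_a\ra u_a'+\la\cdot,u_b\ra u_b'$ this reads $4G_{ab}=2|w_a+w_b|^2-4$, which is the claim.

In particular $|G_{ab}|\le1$. By \eqref{mac}, $|\Theta|\le\bar c^8+2\bar c^6\bar s^2+2\bar c^2\bar s^6+\bar s^8$, and (1) follows.

For (2) it suffices to show $|\Theta|\le\frac1{14}(E_2+E_6)$, because
\[
\tfrac1{14}(E_2+E_6)\le2\bar c^2\bar s^2(1-2\bar c^2\bar s^2)\le\tfrac14 .
\]
If $D_\pm=0$, this is clear from \eqref{thetaexp}. Otherwise $\varepsilon=\varepsilon'$ and $E_0=E_8$.

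For a unit vector $y\perp e_0$, the map $P_y:V_-\to V_+$ reverses orientation. By continuity it is enough to check this for $P_1$, which sends $(P_1x,\dots,P_8x)$ to $(P_1x',-P_2x',\dots,-P_8x')$ with $x'=P_1x$. So $\la\sum w_a,y\ra=\sum\la P_yu_a,u_a'\ra$ is the trace of an orthogonal $8\times8$ matrix of determinant $-1$, and is at most $6$. Thus $|\sum w_a|\le6$, that is,
\[
\sum_{a<b}(1-G_{ab})\ge14 .
\]
Write the bracket in \eqref{thetaexp} as $\varepsilon z_{ab}$. Then $\sum z_{ab}=E_2+E_6$ and $z_{ab}\ge2\sqrt{E_0E_8}=2E_0$. Hence $\sum(1-G_{ab})z_{ab}\ge28E_0$, and
\[
-\frac1{14}\sum z_{ab}\le\varepsilon\Theta=2E_0+\frac1{14}\sum G_{ab}z_{ab}\le\frac1{14}\sum z_{ab}. \qedhere
\]
\end{proof}

\subsection{The form of degree six}
In this subsection $m=8$. For a unit simple $6$-vector $\xi$ in $V$, put
\[
\Xi(\xi)=\frac1{240}N(e_3,\dots,e_8;\xi),\qquad
\mu=\frac16\big(\tr_\xi P_0,\ \tr_\xi P_1,\ \tr_\xi P_2\big)\in\R^3,
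\]
where $\tr_\xi$ is the trace over the plane of $\xi$. Note that $|\mu|\le1$.

The operator $\ii=P_0P_1P_2$ is an orthogonal complex structure commuting with $P_0,P_1,P_2$. Set
\[
\omega(u,v)=\la\ii u,v\ra,\qquad\omega_a(u,v)=\la\ii P_au,v\ra,\qquad Q=\omega_0^2+\omega_1^2+\omega_2^2 .
\]

\begin{lem}\label{formula}
$\Xi=\pm\frac1{30}(2\omega^3+3\omega\wedge Q)$.
\end{lem}

\begin{proof}
By Wick's formula, $\Xi$ is a multiple of the Pfaffian of the skew matrix of $2$-forms $\la\cdot,P_aP_b\cdot\ra$, $3\le a\neq b\le8$. (Such matrices of $2$-forms are studied in \cite{PP11}.)

Identify $(V,\ii)$ with the complex $4\times2$ matrices $Z$, so that $P_0,P_1,P_2$ act from the right as Pauli matrices $\sigma_a$. The operators $P_aP_b$, $3\le a<b$, commute with these and span a copy of $\mathfrak{so}(6)$. So they act from the left, as $\mathfrak{su}(4)$. Under this isomorphism our matrix of $2$-forms becomes a multiple of the trace-free part of $\Omega=dZ\wedge dZ^*$, and the Pfaffian becomes a multiple of the trace of the cube.

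Now $\tr\Omega^j=-\tr(dZ^*\wedge dZ)^j$, and $dZ^*\wedge dZ$ is a multiple of $\omega+\sum\omega_a\sigma_a$. The first three powers of this last matrix have traces
\[
t_1=2\omega,\qquad t_2=2(\omega^2+Q),\qquad t_3=2(\omega^3+3\omega\wedge Q).
\]
So $\Xi$ is a multiple of $t_3+\frac34t_1t_2+\frac18t_1^3=3(2\omega^3+3\omega\wedge Q)$.

To find the factor, take $\xi=P_3x\wedge\dots\wedge P_8x$ with a unit vector $x\in V_+$. Then $\Xi(\xi)=1$ by Lemma \ref{model}. This plane is complex, being the complement in $V_-$ of the complex line spanned by $P_1x$ and $P_2x$. On it $\omega_0=-\omega$ and $\omega_1=\omega_2=0$, so $2\omega^3+3\omega\wedge Q$ takes the value $\pm30$.
\end{proof}

\begin{lem}\label{xi}
$5|\Xi(\xi)|\le\min\{4+|\mu|^2,\ 3+4|\mu|^2\}$.
\end{lem}

\begin{proof}
Choose an orthonormal basis $u_1,u_1',u_2,u_2',u_3,u_3'$ of the plane in which $\omega=\sum\lambda_ju_j\wedge u_j'$ with $1\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. We may orient $\xi$ by this basis. With $\{j,k,l\}=\{1,2,3\}$, put
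\[
L=\lambda_1\lambda_2\lambda_3,\qquad Q_l=\tfrac12Q(u_j,u_j',u_k,u_k'),\qquad X=\sum_l\lambda_lQ_l .
\]
By Lemma \ref{formula}, $5|\Xi(\xi)|=|2L+X|$. We shall prove
\begin{align}
L+\tfrac13X&\le1+|\mu|^2,\label{i1}\\
2L+X&\ge-4,\label{i2}\\
L+\tfrac23X&\le3,\label{i3}\\
2L+X&\ge-3-3|\mu|^2\quad\text{if }|\mu|\le\tfrac12.\label{i4}
\end{align}
These imply the lemma. The sum of \eqref{i1} and \eqref{i3} gives $2L+X\le4+|\mu|^2$. Three times \eqref{i1} gives $2L+X\le3+3|\mu|^2$, as $L\ge0$. The lower bounds follow from \eqref{i2} and \eqref{i4}, since $3+4|\mu|^2\ge4$ for $|\mu|\ge\frac12$.

\medskip
Step 1: To show \eqref{i1}. We use an averaging argument in the manner of Berger \cite{B72}. For a unit vector $e$ in the span of $e_0,e_1,e_2$, let $B_e$ be the restriction of $\la\ii(1+P_e)\cdot,\cdot\ra$ to $\xi$, and let $t_e=1+\la\mu,e\ra$.

A $2$-form on an oriented Euclidean $6$-space has canonical values $\ell_1\ge\ell_2\ge|\ell_3|$, and its Pfaffian is $\ell_1\ell_2\ell_3$. With $\Pi=\frac12(1+P_e)$ we have $|B_e(u,v)|\le|\Pi u|^2+|\Pi v|^2$. So the canonical values of $B_e$ satisfy
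\begin{equation}\label{nuc}
\ell_1+\ell_2+|\ell_3|\le\tr_\xi\Pi=3t_e ,
\end{equation}
and $\Pf B_e\le t_e^3$. The means of the two sides over $e\in S^2$ are $L+\frac13X$ and $1+|\mu|^2$.

\medskip
Step 2: To show \eqref{i2}. Let $(u,v)=\la u,v\ra-\ii\omega(u,v)$ be the Hermitian product on $V$, and write $[u,v]=\big((P_au,v)\big)_{a=0,1,2}\in\C^3$. Thus $(\omega_0,\omega_1,\omega_2)=-\mathrm{Im}[\cdot,\cdot]$. The six vectors
\[
x_j=\tfrac12(u_j-\ii u_j'),\qquad y_j=\tfrac12(u_j+\ii u_j')
\]
are Hermitian orthogonal, with $|x_j|^2=\frac12(1+\lambda_j)$ and $|y_j|^2=\frac12(1-\lambda_j)$. For $z\in\C$ we have $(\mathrm{Re}\,z)u_j+(\mathrm{Im}\,z)u_j'=zx_j+\bar zy_j$. For all $j,k$,
\[
\mathrm{Im}[zx_j+\bar zy_j,\,wx_k+\bar wy_k]=\mathrm{Im}(z\bar w\,h_{jk}+zw\,b_{jk}),
\]
where $h_{jk}=[x_j,x_k]-[y_k,y_j]$ and $b_{jk}=[x_j,y_k]-[x_k,y_j]$. For scalars $h,b$, the real bilinear form $\mathrm{Im}(z\bar wh+zwb)$ has determinant $|h|^2-|b|^2$. Hence
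\[
Q_l=H_l+|b_{jk}|^2,\qquad H_l:=\la h_{jj},h_{kk}\ra-|h_{jk}|^2 .
\]

The vectors $Z_j=x_j\oplus y_j$ are orthonormal in $V\oplus\overline V\cong\C^8\otimes\C^2$. On this space the operators $\Sigma_a=P_a\oplus(-P_a)$ act as Pauli matrices on the factor $\C^2$, and the components of $h_{jk}$ are $(\Sigma_aZ_j,Z_k)$. So $H_l$ is the value of the Hermitian form of $\sum_a\Sigma_a\otimes\Sigma_a$ on the normalized tensor $Z_j\wedge Z_k$. This operator equals $2\pi_{12}-1$, where $\pi_{12}$ interchanges the two factors $\C^2$. Likewise, $\sum_lH_l$ is the value of $2(\pi_{12}+\pi_{13}+\pi_{23})-3$ on the normalized tensor $Z_1\wedge Z_2\wedge Z_3$. The sum of the three transpositions has eigenvalues $0$ and $3$ on $(\C^2)^{\otimes3}$. Therefore
\[
-3\le H_l\le1,\qquad H_1+H_2+H_3\ge-3 .
\]
We have $2L+X\ge2L+\sum\lambda_lH_l$. With the $H_l$ held fixed, the right side is affine in each $\lambda_l$. At the vertices of $[0,1]^3$ with $0,1,2,3$ coordinates equal to one, it is at least $0,-3,-4,-1$. This proves \eqref{i2}.

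\medskip
Step 3: To show \eqref{i3}. For Hermitian orthonormal vectors $x,x',y$ we have
\begin{equation}\label{94}
|[x,y]|^2+|[x',y]|^2\le\tfrac94 .
\end{equation}
Indeed, let $n=[y,y]\in\R^3$, so that $|n|\le1$. The Gram matrix of the three vectors $P_ay-n_ay$ is $\delta_{ab}-\ii\sum_c\epsilon_{abc}n_c-n_an_b$. Its eigenvalues are $1+|n|\ge1-|n|^2\ge1-|n|$. The left side of \eqref{94} is at most the sum of the two largest, which is $2+|n|-|n|^2\le\frac94$.

Both $\lambda_l|x_k|^2$ and $\lambda_k|x_l|^2$ are at most $\frac12(\lambda_k+\lambda_l)$. So \eqref{94} gives
\[
\sum_l\lambda_l|b_{jk}|^2\le2\sum_j\Big(\lambda_l|[x_k,y_j]|^2+\lambda_k|[x_l,y_j]|^2\Big)
\le\frac98\sum_j(1-\lambda_j)(\lambda_k+\lambda_l).
\]
Since $H_l\le1$, it follows that
\[
L+\frac23X\le L+\frac23\sum_j\lambda_j+\frac34\sum_j(1-\lambda_j)(\lambda_k+\lambda_l).
\]
The right side is affine in each $\lambda_j$, and its values at the vertices of $[0,1]^3$ are $0,\frac{13}6,\frac{17}6,3$.

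\medskip
Step 4: To show \eqref{i4}. Give the plane the opposite orientation, and put $\delta_e=t_e^3-\Pf B_e$ for this orientation. By Step 1, the mean of $\delta_e$ over $S^2$ is $1+|\mu|^2+L+\frac13X$. So it suffices to prove
\begin{equation}\label{goal}
L\le\tfrac32(\delta_e+\delta_{-e})\quad\text{for all }e\in S^2 .
\end{equation}

Let $d_e=\ell_1-\ell_3$ for the form $B_e$. We first check that $\delta_e\ge t_ed_e^2/9$. If $\ell_3\le0$, this holds because $\delta_e\ge t_e^3$ and $d_e\le3t_e$. If $\ell_3>0$, put $\sigma=\ell_1+\ell_3\le3t_e$. Then \eqref{nuc} gives
\[
\Pf B_e=\frac{\ell_2\sigma^2}4\Big(1-\frac{d_e^2}{\sigma^2}\Big)\le t_e^3\Big(1-\frac{d_e^2}{9t_e^2}\Big),
\]
as required.

The half-spin representation of $\mathfrak{so}(6)$ sends a $2$-form linearly to a Hermitian $4\times4$ matrix, whose eigenvalues $\nu_1\ge\dots\ge\nu_4$ are
\[
\ell_1+\ell_2+\ell_3,\quad\ell_1-\ell_2-\ell_3,\quad-\ell_1+\ell_2-\ell_3,\quad-\ell_1-\ell_2+\ell_3 .
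\]
Weyl's inequalities $\nu_3(B+B')\le\nu_2(B)+\nu_2(B')$ and $\nu_4(B+B')\ge\nu_4(B)+\nu_4(B')$ yield
\[
(\ell_2-\ell_3)(B+B')\le(\ell_1-\ell_3)(B)+(\ell_1-\ell_3)(B').
\]
The form $B_e+B_{-e}=2\omega$ has canonical values $2\lambda_1,2\lambda_2,-2\lambda_3$. Thus $2(\lambda_2+\lambda_3)\le d_e+d_{-e}$. For $|\mu|\le\frac12$ we have $t_e^{-1}+t_{-e}^{-1}\le\frac83$, and so
\[
L\le\lambda_2\lambda_3\le\frac{(d_e+d_{-e})^2}{16}\le\frac1{16}\cdot\frac83\,\big(t_ed_e^2+t_{-e}d_{-e}^2\big)\le\frac32(\delta_e+\delta_{-e}).
\]
This is \eqref{goal}.
\end{proof}

\subsection{Sums over a subspace}

\begin{prop}\label{sums}
Let $m=4$ or $8$, let $v_0,\dots,v_m\in V$ be orthonormal, and let $S\subset\{0,\dots,m\}$ have $s\ge1$ elements. Then
\[
\Big|\sum_{a\in S}\vartheta_a\Big|\le1+\frac2m(s-1),\qquad
\Big|\sum_{J\subset S}p_J\Big|\le\binom{s-1}2+\gamma\binom{s-1}3 .
\]
\end{prop}

\begin{proof}
We may assume $0\in S$. Let $U:W\to V$ be the isometric embedding with $Ue_a=v_a$, and let $W_S$ be the span of the $e_a$ with $a\in S$. The two sums are multiples of the traces of the bilinear form $N(\,\cdot\,;U\cdot)$ on $*W_S$ and on $*\Lambda^3W_S$. So they do not change if we choose another orthonormal basis of $W_S$, keeping $v_a=Ue_a$. We use this freedom as follows.

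\smallskip
$(\star)$ \emph{If $\chi$ is a continuous odd function on the unit sphere of $W_S$, the basis can be chosen so that $\chi(e_a)=0$ for all $a\in S\setminus\{0\}$.}
\smallskip

Indeed, $\chi$ has a zero on the unit sphere of every subspace of dimension at least two, so these vectors can be chosen one after another.

\medskip
Step 1: The first inequality. Complete a unit vector $e$ to an orthonormal basis $e,y_1,\dots,y_m$ of $W$. Let $\chi(e)$ be the value of $D_+-D_-$ on $Uy_1\wedge\dots\wedge Uy_m$, formed with respect to this basis. It does not depend on the choice of the $y_a$, since reversing their orientation reverses both the multivector and the orientations of $V_\pm$. Replacing $e$ by $-e$ interchanges $V_+$ and $V_-$, so $\chi$ is odd. In the basis given by $(\star)$, Lemma \ref{theta} yields $|\vartheta_0|\le1$, and $|\vartheta_a|\le2/m$ for the other $a\in S$.

\medskip
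Step 2: The second inequality. For $m=4$ it follows from \eqref{p4}. For $m=8$ and $s\le3$ it follows from Lemma \ref{xi}. Now let $m=8$ and $s\ge4$. Put
\[
M_{ab}=\la P_av_b,v_b\ra,\qquad T=\sum_{b=0}^8\eta(v_b),\qquad\nu=\sum_{b\notin S}\eta(v_b).
\]
The columns of $M$ are unit vectors, and $T$ and $\nu$ do not depend on the basis of $W_S$. Clearly $|\nu|\le9-s$. Also $|T|\le7$, because $-\la T,y\ra$ is the trace of $P_y$ over the $7$-dimensional space $(UW)^\perp$. For $a\in S$ let
\[
\rho_a=\sum_{b\in S\setminus\{a\}}M_{ab}=T_a-\nu_a-M_{aa}.
\]

For $J=\{a,b,c\}\subset S$, Lemma \ref{xi} bounds $|p_J|$ in terms of the vector $\mu(J)$ with components
\[
\mu_a(J)=\tfrac16(\nu_a+\rho_a-M_{ab}-M_{ac}).
\]
Fix $a\in S$, and let $J$ run over the $\binom{s-1}2$ triples in $S$ that contain $a$. The mean and the variance of $\mu_a(J)$ are
\begin{equation}\label{var}
\chi_a=\frac16\Big(\nu_a+\frac{s-3}{s-1}\rho_a\Big),\qquad
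\mathrm{Var}_a=\frac{s-3}{18(s-2)}\,\sigma_a^2 ,
\end{equation}
where $\sigma_a^2$ is the variance of the $s-1$ numbers $M_{ab}$, $b\in S\setminus\{a\}$. Since $M_{aa}=\la P_{e_a}Ue_a,Ue_a\ra$, the number $\chi_a$ is the value at $e_a$ of a fixed odd polynomial. By $(\star)$ we may assume that $\chi_a=0$ for $a\ne0$.

Next we bound $\chi_0$. Let $\widetilde M_b$ be the unit vector obtained from the $b$-th column of $M$ by changing the sign of $M_{bb}$. Let $z=\frac1s\sum_{b\in S}\widetilde M_b$. Then $sz_0=\rho_0-M_{00}$, so $2\rho_0=T_0-\nu_0+sz_0$ and
\[
12(s-1)\chi_0=(s+1)\nu_0+(s-3)T_0+s(s-3)z_0 .
\]
We have $(s+1)(9-s)+7(s-3)+s(s-3)=12(s-1)$. So $\chi_0$ is a convex combination of $z_0$ and two numbers in $[-1,1]$, and convexity of the square gives
\[
1-\chi_0^2\ge\frac{s(s-3)}{12(s-1)}(1-|z|^2)=\frac{s-3}{12(s-1)}\sum_{b\in S}|\widetilde M_b-z|^2\ge\frac{s-3}{12}\sum_{a\in S}\sigma_a^2 .
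\]
By \eqref{var}, this says
\begin{equation}\label{budget}
\chi_0^2+\frac32(s-2)\sum_{a\in S}\mathrm{Var}_a\le1 .
\end{equation}

Apply the first bound of Lemma \ref{xi} when $0\in J$, and the second otherwise. With all sums taken over $J\subset S$, we get
\[
5\sum|p_J|\le4\binom{s-1}2+3\binom{s-1}3+R,\qquad R:=\sum_{J\ni0}|\mu(J)|^2+4\sum_{J\not\ni0}|\mu(J)|^2 .
\]
Since $\chi_a=0$ for $a\neq0$,
\[
R\le\binom{s-1}2\Big(\chi_0^2+\mathrm{Var}_0+K\sum_{a\ne0}\mathrm{Var}_a\Big)
\]
holds with $K=4$. For $s=4$ it holds with $K=3$. In that case, for $a\ne0$, the three numbers $\mu_a(J)$ have sum zero and only one of them has $J\not\ni0$. The square of that one is at most $\frac23$ of the sum of the three squares.

In all cases $K\le\frac32(s-2)$. So \eqref{budget} gives $R\le\binom{s-1}2$, and the proof is complete.
\end{proof}

\section{On the calibrating property}

\subsection{A polynomial inequality}
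Set
\[
\alpha=\frac{20}{9\sqrt7},\quad \beta=\frac3{10}\alpha\quad(m=4);\qquad
\alpha=\frac{(24/17)^4}{12\sqrt{35}},\quad \beta=\frac{935}{196}\alpha\quad(m=8).
\]
Then
\[
\psi=\frac\alpha\kappa\,\psi_m+\frac\beta{\kappa'}\,\psi_{m-2}
\]
is a positive multiple of $5\psi_4+18\psi_2$ or of $7\psi_8+1870\psi_6$, respectively. Define
\[
f_1(r)=\alpha+\binom m2\beta r^2,\qquad f_2(r)=2\alpha r+\binom m3\gamma\beta r^3 .
\]

\begin{lem}\label{poly}
For $r\ge0$ we have $f_1^2+f_2^2\le(1+r^2)^m$, with equality exactly at $r=r_*$. Moreover $f_1(r_*)=2r_*f_2(r_*)$.
\end{lem}

\begin{proof}
Put $w=r^2/r_*^2$. For $m=4$ we have $r_*^2=\frac13$, $f_1=\alpha(1+\frac35w)$ and $f_2=\alpha r(2+\frac25w)$. Then
\[
(1+r^2)^4-f_1^2-f_2^2=\tfrac1{1701}(w-1)^2(21w^2+230w+501).
\]
For $m=8$ we have $r_*^2=\frac7{17}$, $f_1=\alpha(1+55w)$ and $f_2=\alpha r(2+66w)$. Then $(1+r^2)^8-f_1^2-f_2^2$ is $\alpha^2/17$ times
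\[
q(w)=85680\Big(\frac{17+7w}{24}\Big)^8-17-1898w-53273w^2-30492w^3 .
\]
We find $q(1)=85680-85680=0$ and $q'(1)=199920-199920=0$. Since $(17/24)^8>1/16$, all coefficients of $q$ are positive, except possibly those of $w^2$ and $w^3$. By Descartes' rule of signs, $q$ has at most two positive roots, counted with multiplicity. Hence $q(w)>0$ for all $w\ge0$ other than $1$. In both cases the last assertion follows on setting $w=1$.
\end{proof}

\subsection{Proof of the main theorem}
The Hodge star takes oriented tangent planes to oriented normal planes. So we will show that

(1) $\psi(\zeta)\le1$ for every unit simple $(m+1)$-vector $\zeta$;

(2) $\psi(\zeta)=1$ on the normal planes of the cone, oriented by their projection to $W$;

(3) $\psi(\zeta)=1$ on no other plane.

\medskip
Step 1: To show (1). By \eqref{jordan} we can write
\[
\zeta=\epsilon\bigwedge_{a=0}^m(c_ae_a+s_av_a),\qquad\epsilon=\pm1,
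\]
where $(e_a)$ is a positively oriented orthonormal basis of $W$, the $v_a\in V$ are orthonormal, and $c_0=\max_ac_a$.

Assume first that $s_0>0$. Put $r_a=c_a/s_a\in[0,r_0]$ and $r_J=\prod_{a\in J}r_a$. Evaluating \eqref{psij} on $\zeta$ and expanding in principal minors, we get
\[
\psi(\zeta)=\epsilon\,s_0\cdots s_m\Big(\alpha\sum_ar_a\vartheta_a+\beta\sum_Jr_Jp_J\Big).
\]
We claim that
\begin{equation}\label{cube}
\epsilon\sum_ar_a\vartheta_a\le r_0+\frac2m\sum_{a\ge1}r_a,\qquad
\epsilon\sum_Jr_Jp_J\le\sum_{J\ni0}r_J+\gamma\sum_{J\not\ni0}r_J .
\end{equation}
Fix the two frames and $r_0$. Both inequalities are affine in each of $r_1,\dots,r_m$, so it suffices to check them at the vertices of the cube $[0,r_0]^m$. There they are the inequalities of Proposition \ref{sums} for $S=\{a:r_a=r_0\}$.

From \eqref{cube} we obtain, in the notation of \eqref{mac},
\[
\psi(\zeta)\le c_0(\alpha E_m+\beta E_{m-2})+s_0\Big(\frac{2\alpha}mE_{m-1}+\gamma\beta E_{m-3}\Big).
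\]
By continuity this also holds when $s_0=0$. If $\bar s=0$, the right side vanishes. Otherwise put $r=\bar c/\bar s$. Then \eqref{mac} and Lemma \ref{poly} give
\begin{equation}\label{final}
\psi(\zeta)\le\frac{c_0f_1(r)+s_0f_2(r)}{(1+r^2)^{m/2}}\le\frac{\sqrt{f_1(r)^2+f_2(r)^2}}{(1+r^2)^{m/2}}\le1 .
\end{equation}

\medskip
Step 2: To show (2). Let $x\in V$ be a unit vector, and choose a positively oriented basis with $e_0=\eta(x)$. Over the point $-x$, the normal plane of the graph \eqref{cone} is spanned by the vectors $e_a-\nabla F_a(-x)$. These are
\[
e_0+\frac1{2r_*}P_0x\qquad\text{and}\qquad e_a+\frac1{r_*}P_ax\quad(1\le a\le m).
\]
So the oriented normal planes are exactly the $\zeta$ with
\begin{equation}\label{normal}
\epsilon=1,\qquad r_0=2r_*,\qquad r_1=\dots=r_m=r_*,\qquad v_a=P_ax\ \text{ for a unit vector }x\in V_+ .
\end{equation}
For these, \eqref{cube} holds with equality by Lemma \ref{model}(2). So does \eqref{mac}, and so does \eqref{final} by Lemma \ref{poly}.

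\medskip
Step 3: To show (3). Suppose $\psi(\zeta)=1$. Equality in \eqref{final} gives $r=r_*$ and $r_0=2r_*$. Equality in \eqref{mac} for $j=m$ gives $r_a=r_*$ for all $a\ge1$. Thus both inequalities \eqref{cube} are equalities at the center of the cube, and hence at all its vertices. In particular
\[
\epsilon\vartheta_0=1,\qquad\epsilon p_{\{0,a,b\}}=1,\qquad\epsilon\sum_{a\ge1}\vartheta_a=2 .
\]
By Lemma \ref{theta}(1), the vectors $v_1,\dots,v_m$ span $V_+$ or $V_-$. Changing the signs of $e_0,v_0,e_1,v_1$ if necessary, we may assume that they span $V_-$. By Lemma \ref{model}(1), their orientation is $\epsilon$ and $\la P_av_a,P_bv_b\ra=1$. So there is a unit vector $x\in V_+$ with $v_a=P_ax$ for all $a\ge1$, and therefore $\epsilon=1$.

Finally, $\sum_{a\ge1}\vartheta_a$ is a linear function of $v_0\in V_+$. It is at most $2$ on the unit sphere by Proposition \ref{sums}, and it equals $2$ at $x$ by Lemma \ref{model}(2). So it equals $2$ at no other unit vector, and $v_0=x$. This is \eqref{normal}. \hfill$\Box$

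\subsection{Cones of high degree}
By \cite{XYZ16}, a Lawson-Osserman cone of type $(n,p,k)$ is the graph of $x\mapsto\tan\theta\,|x|f(x/|x|)$, where $f$ is a smooth map from $S^n$ to a unit sphere. The differential of $f$ has rank $p<n$, all its nonzero singular values equal $\lambda$, and
\[
\lambda^2=\frac{k(k+n-1)}p,\qquad\cos^2\theta=\frac{n-p}{n(1-\lambda^{-2})}.
\]

\begin{prop}\label{high}
If such a cone has a constant calibration, then $k(k+n-1)\le n\big(1+2p(n+1)\big)^2$.
\end{prop}

\begin{proof}
Let $\phi$ be the calibration. Let $u(t)$ be the integral of a primitive of $\phi$ over the sphere $\{(x,tf(x)):x\in S^n\}$, divided by the volume of $S^n$. For each monomial of $\phi$ that contains some $dx_i$, use as primitive $x_i$ times a constant form. The other monomials contribute nothing, since $p<n$. So $u$ is a polynomial of degree at most $p$. Stokes' theorem and the comass bound give
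\[
|u(0)|\le\frac1{n+1},\qquad|u'(t)|\le(1+\lambda^2t^2)^{p/2}.
\]
Put $\lambda t=\tan\sigma$. Then $u'(t)\cos^p\sigma$ is a trigonometric polynomial of degree at most $p$, bounded by $1$ and vanishing at $\pi/2$. By Bernstein's inequality, its modulus on $[0,\frac\pi2]$ is at most $p(\frac\pi2-\sigma)\le2p\cos\sigma$. Thus $|u'(t)|\le2p(1+\lambda^2t^2)^{(p-1)/2}$ for $t\geq0$.

Let $t_0=\tan\theta$ and $\Gamma=(1+\lambda^2t_0^2)^{1/2}$. Since $\phi$ calibrates the cone,
\[
\sqrt{1+t_0^2}\;\Gamma^p=(n+1)|u(t_0)|\le1+2p(n+1)t_0\Gamma^{p-1}.
\]
Hence $\Gamma\le1+2p(n+1)$. On the other hand, $\Gamma^2=p\lambda^2/(n\cos^2\theta)\ge k(k+n-1)/n$.
\end{proof}

\emph{Remark.} We do not know whether the cones of type $(n,p,2)$ associated with $\mathbf{CP}^l$ and $\mathbf{HP}^l$, $l\ge2$, have constant calibrations. Our argument uses that the operators $P_a$ anticommute in every orthonormal basis of $W$, and this holds only for $l=1$.

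\end{document}
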